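\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bH{\mathbb{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\dv{\operatorname{div}_v}
\newcommand\jb[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Kinetic equations in divergence form]{A short proof of the weighted $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

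\begin{abstract}
We give a short proof of the theorem of Dong and Yastrzhembskiy on a priori estimates and unique solvability, in weighted mixed-norm spaces, for kinetic Kolmogorov-Fokker-Planck equations in divergence form. The leading coefficients are measurable in time and have small mean oscillation in position and velocity. A single inequality, obtained by testing against the Gaussian kernel, controls the solution, its velocity gradient, and its fractional derivative in position. We use no earlier $L_p$ theory for kinetic equations, no interior estimates, and no theorem on singular integrals. The required Fefferman-Stein inequality is proved directly from the maximal inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Let $d\ge1$. We write $z=(t,x,v)\in\bR\times\bR^d\times\bR^d$ and $Y=\partial_t-v\cdot D_x$, and we put $\bR^{1+2d}_T=(-\infty,T)\times\bR^{2d}$ for $T\in(-\infty,\infty]$. This paper concerns the kinetic Kolmogorov-Fokker-Planck (KFP) equation
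\begin{equation}\label{eq}
\cL u+\lambda u=\dv\vec f+g,
\end{equation}
where
$$
\cL u=Yu-D_{v_i}(a^{ij}(z)D_{v_j}u)+\dv(\overline b u)+b\cdot D_vu+cu .
$$
Our aim is a short, self-contained proof of the main theorem of H.~Dong and T.~Yastrzhembskiy \cite{DY} in its full generality.

\subsection{Notation and assumptions}
Let $\jb{y}=(1+|y|^2)^{1/2}$, let $(h)_A=\fint_Ah$, and let $s'=s/(s-1)$. For $z_0\in\bR^{1+2d}$ and $r>0$, set
\begin{align*}
D_r(z_0,t)&=\{(x,v):|x-x_0+(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\\
Q_r(z_0)&=\{z:|t-t_0|<r^2,\ (x,v)\in D_r(z_0,t)\},\qquad Q_r=Q_r(0),\\
\Theta_{z_0,r}(z)&=(t_0+r^2t,\ x_0+r^3x-r^2tv_0,\ v_0+rv).
\end{align*}
Our cylinders are two-sided in time, and $\Theta_{z_0,r}(Q_\nu)=Q_{\nu r}(z_0)$.

\begin{assumption}\label{A1}
The matrix $a$ is measurable, and there is $\delta\in(0,1)$ such that $a^{ij}(z)\xi_i\xi_j\ge\delta|\xi|^2$ and $|a^{ij}(z)|\le\delta^{-1}$ for all $z$ and $\xi$.
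\end{assumption}

\begin{assumption}[$\gamma_0$]\label{A2}
For some $R_0\in(0,1)$, all $z_0$, and all $r\in(0,R_0]$,
$$
\fint_{t_0-r^2}^{t_0}\fint_{D_r(z_0,t)\times D_r(z_0,t)}|a(t,x_1,v_1)-a(t,x_2,v_2)|\,dx_1dv_1dx_2dv_2\,dt\le\gamma_0 .
$$
\end{assumption}

\begin{assumption}\label{A3}
The coefficients $b,\overline b,c$ are measurable and $|b|+|\overline b|+|c|\le L$.
\end{assumption}

We average against the fixed probability density
$$
W(z)=c_d\,\jb{t}^{-7/6}\jb{x}^{-d-1/6}\jb{v}^{-d-1/6}.
$$
For $r>0$ and $s\ge1$, define
$$
\cW_rh(z_0)=\int h(\Theta_{z_0,r}(z))W(z)\,dz,\qquad
\cM_sh=\sup_{r>0}\,(\cW_r|h|^s)^{1/s}.
$$
Given $\ell>0$ and a locally integrable vector-valued function $U$, put
$$
\Omega^\ell_rU(z)=
\begin{cases}
(|U-(U)_{Q_r(z)}|)_{Q_r(z)},&0<r<\ell,\\
(|U|)_{Q_\ell(z)},&r=\ell,
\end{cases}
\qquad
U^{\#}_\ell=\sup_{0<r\le\ell}\Omega^\ell_rU .
$$

\subsection{Function spaces}
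For a weight $\omega$ on $\bR^n$, the constant $[\omega]_{A_p}$ is the supremum of $(\omega)_B(\omega^{-1/(p-1)})_B^{p-1}$ over all balls $B$. Fix $p,r_1,\dots,r_d,q\in(1,\infty)$, $\alpha\in(-1,p-1)$, $K\ge1$, and weights $w_0,\dots,w_d$ on $\bR$ with
$$
[w_0]_{A_q}\le K,\qquad [w_i]_{A_{r_i}}\le K,\quad i=1,\dots,d.
$$

\begin{definition}\label{defX}
The letter $X$ stands for either of the following spaces of functions on $\bR^{1+2d}$. The norm of $X$ is obtained by taking the listed norms in turn.
\begin{enumerate}
\item[(a)] $L_{p,r_1,\dots,r_d,q}(w)$: first $L_p(dx)$, then $L_{r_1}(w_1dv_1),\dots,L_{r_d}(w_ddv_d)$, and finally $L_q(w_0dt)$.
\item[(b)] $L_{p;r_1,\dots,r_d}(|x|^\alpha\prod_iw_i)$: first $L_p(|x|^\alpha dxdt)$, then $L_{r_1}(w_1dv_1),\dots,L_{r_d}(w_ddv_d)$.
\end{enumerate}
For an open set $O$, the space $X(O)$ has the norm $\|h1_O\|_X$. The space $\bH^{-1}_X(O)$ consists of the distributions $\dv\vec f+g$ with $\vec f,g\in X(O)$, and it carries the quotient norm. The Banach space $\bS_X(O)$ consists of all $u$ with $u,D_vu\in X(O)$ and $Yu\in\bH^{-1}_X(O)$, normed by the sum of the three norms. We omit $O$ if $O=\bR^{1+2d}$.
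\end{definition}

Let $X'$ be the space of the same type with the conjugate exponents and the weights $w_0^{1-q'}$, $w_i^{1-r_i'}$, $|x|^{\alpha(1-p')}$. Its parameters again satisfy the above conditions, with a different $K$, and $\int|h_1h_2|\le\|h_1\|_X\|h_2\|_{X'}$. By truncation, mollification, and dominated convergence, $C_0^\infty$ is dense in $X$.

\begin{definition}
Let $\cE$ be the class of measurable functions $\psi$ that are smooth in $(x,v)$ and satisfy
$$
|D^j_{x,v}\psi(z)|\le C_{j,n}\jb{x}^{-d-1/3}\jb{t}^{-n}\jb{v}^{-n}\quad\text{for all }j,n\ge0 .
$$
\end{definition}

For large $n$, the right-hand side belongs to $X\cap X'$. Indeed, $p(d+1/3)-\alpha>d$, and an $A_r(\bR)$ weight gives mass $O(R^r)$ to $(-R,R)$ as $R\to\infty$. Thus $\cE\subset X\cap X'$.

For bounded Lipschitz functions $h$ on $\bR^d$,
$$
(-\Delta_x)^{1/6}h(x)=c\int\frac{h(x)-h(x+y)}{|y|^{d+1/3}}\,dy,\qquad c=c(d).
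$$
Split the integral at $|y|=1$, and note that the convolution of $\jb{\cdot}^{-d-1/3}$ with itself is at most $N\jb{\cdot}^{-d-1/3}$. This gives
\begin{equation}\label{frac}
|h|+|Dh|\le\jb{x}^{-d-1/3}\quad\Longrightarrow\quad|(-\Delta_x)^{1/6}h|\le N(d)\jb{x}^{-d-1/3}.
\end{equation}
Hence $(-\Delta_x)^{1/6}$ preserves $\cE$. For $u\in X$, the distribution $(-\Delta_x)^{1/6}u$ is defined by moving the operator to the test function.

\medskip\noindent\textbf{Convention.} Constants $N$ may vary from one occurrence to the next. Dependence on $X$ means dependence only on $d,p,r_1,\dots,r_d,K$, and on $q$ in case (a) or $\alpha$ in case (b).

\subsection{Main result}
Equations are understood in the sense of distributions. For $S<T$, we say that $u$ solves the Cauchy problem
\begin{equation}\label{cauchy}
\cL u=\dv\vec f+g,\qquad u(S,\cdot)=0,
\end{equation}
in $\bS_X((S,T)\times\bR^{2d})$ if the equation holds in $(S,T)\times\bR^{2d}$ and the extension of $u$ by zero to $t\le S$ belongs to $\bS_X(\bR^{1+2d}_T)$.

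\begin{theorem}[Dong and Yastrzhembskiy \cite{DY}]\label{main}
Let $X$ be as in Definition \ref{defX}, let $T\in(-\infty,\infty]$, and let Assumptions \ref{A1} and \ref{A3} hold. There is $\gamma_0=\gamma_0(\delta,X)>0$ such that Assumption \ref{A2} $(\gamma_0)$ implies the following, with some $\lambda_0=\lambda_0(\delta,X,L,R_0)>1$.

$(i)$ If $\lambda\ge\lambda_0$, $\vec f,g\in X(\bR^{1+2d}_T)$, and $u\in\bS_X(\bR^{1+2d}_T)$ solves \eqref{eq}, then
\begin{equation}\label{est}
\lambda^{1/2}\|u\|+\|D_vu\|+\|(-\Delta_x)^{1/6}u\|\le N\|\vec f\|+N\lambda^{-1/2}\|g\|,
\end{equation}
where $\|\cdot\|$ is the norm of $X(\bR^{1+2d}_T)$ and $N=N(\delta,X)$.

$(ii)$ If $\lambda\ge\lambda_0$ and $\vec f,g\in X(\bR^{1+2d}_T)$, then \eqref{eq} has exactly one solution in $\bS_X(\bR^{1+2d}_T)$.

$(iii)$ If $-\infty<S<T<\infty$ and $\vec f,g\in X((S,T)\times\bR^{2d})$, then \eqref{cauchy} has exactly one solution in $\bS_X((S,T)\times\bR^{2d})$. In the norm of $X((S,T)\times\bR^{2d})$,
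$$
\|u\|+\|D_vu\|+\|(-\Delta_x)^{1/6}u\|\le N(\delta,X,L,R_0,T-S)\,(\|\vec f\|+\|g\|).
$$
\end{theorem}

Case (a) gives the first three assertions of the main theorem in \cite{DY}, and case (b) gives the fourth. The separate $L_2$ theorem of \cite{DY} for general transport fields is not discussed here.

Let us describe the proof. The three quantities in \eqref{est} form a single vector
$$
\Lambda u=\big(\lambda^{1/2}u,\ D_vu,\ (-\Delta_x)^{1/6}u\big).
$$
When $a=a(t)$ and the lower-order coefficients vanish, we show that
\begin{equation}\label{key}
\Omega^\ell_r(\Lambda u)\le N\big(\cW_r(|\vec f|+\lambda^{-1/2}|g|)^s\big)^{1/s},\qquad 0<r\le\ell=\lambda^{-1/2},\quad s>1.
\end{equation}
Three features of this inequality shorten the argument.

First, the right-hand side involves only the data, and only one average. The slow decay of $W$ absorbs both the long-time tail of the kernel and the tail of the fractional Laplacian. So \eqref{key} applies to the solution of \eqref{eq} itself, with a different frozen coefficient for each cylinder, and the solution is never decomposed.

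Second, only radii $r\le\lambda^{-1/2}$ occur. For large $\lambda$, these lie in the range of Assumption \ref{A2}, so no partition of unity is needed.

Third, $W$ is a product. The associated maximal function is therefore dominated by three Euclidean ones, taken in $v$, in $x$, and along the characteristics. This handles cases (a) and (b) together. The Fefferman-Stein inequality for $U^\#_\ell$ then follows from the intermediate value theorem and Chebyshev's inequality, without dyadic cubes or covering lemmas.

Apart from textbook analysis, we quote only three classical facts about $A_p$ weights. They are stated in Appendix \ref{app}.

\subsection{Related works}
\textit{Divergence form equations.}
To our knowledge, \cite{DY} contains the only earlier proof of the whole of Theorem \ref{main}. That proof avoids the fundamental solution and starts from the nondivergence form $L_p$ theory of \cite{DY21}. It then uses decay estimates for Cauchy problems, interior estimates of all orders, maximal and sharp functions for a family of quasi-metrics, partitions of unity, and a further decay estimate for existence. None of these is used below. Interior gradient estimates for VMO coefficients are in \cite{MP}; see also \cite{KLN}. For constant coefficients, Auscher and Niebel \cite{AN} prove unweighted $L_p$ bounds for the Kolmogorov operator between anisotropic Sobolev spaces by means of the Coifman-Weiss theorem. Our operator $\cT$ is of the type they study. The gain of $1/3$ of a derivative in $x$ is due to Bouchut \cite{Bo}; a recent proof is in \cite{Ni}.

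\textit{Nondivergence form equations.}
The work closest to ours in method is that of Biagi and Bramanti \cite{BB}. They also derive a mean oscillation estimate from the explicit kernel for coefficients $a(t)$, which was studied in \cite{BP}, and then freeze the coefficients. They allow more general drifts and obtain unweighted estimates of $D_v^2u$, using singular integrals on spaces of homogeneous type and a covering argument. The passage from a Fourier estimate in $L_2$ to all $L_p$ through mean oscillations and duality was used for kinetic equations by Chen and Zhang \cite{CZ}.

\textit{Real-variable methods.}
Freezing a coefficient that is only measurable in time inside a sharp function estimate is Krylov's method \cite{Kr07}. Obtaining mixed norms by extrapolation follows Dong and Kim \cite{DK}. Proposition \ref{prop}$(ii)$ is a version of the familiar principle that singular integrals send atoms to molecules. Lemma \ref{maxsharp}$(ii)$ is a variant of the inequality of Fefferman and Stein \cite{FS}, and its proof is a relative of the good-$\lambda$ argument. We have not seen this particular proof elsewhere.

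\subsection{Organization of the paper}
Section \ref{s2} contains the two computations with the Gaussian kernel. In Section \ref{s3}, we solve the model equation in $X$ and prove \eqref{key}. Theorem \ref{main} is proved in Section \ref{s4}. The maximal and sharp function inequalities are proved in Appendix \ref{app}, which is independent of the other sections.

\section{\texorpdfstring{$L_2$}{L2}-estimate and kernel bounds for the model equation}\label{s2}

In this section and the next, $\lambda>0$, the matrix $\bar a=\bar a(t)$ satisfies Assumption \ref{A1}, and
$$
P_0=Y-\bar a^{ij}(t)D_{v_iv_j},\qquad \bar a[\eta]=\bar a^{ij}\eta_i\eta_j .
$$
For $\tau=t-t'>0$, let $\Phi_{t,t'}$ be the centered Gaussian density on $\bR^{2d}$ with Fourier transform
$$
\exp\Big(-\int_0^1\bar a(t'+\sigma\tau)[\eta+\sigma\xi]\,d\sigma\Big).
$$
Since $\int_0^1|\eta+\sigma\xi|^2d\sigma=|\eta+\xi/2|^2+|\xi|^2/12$, its covariance matrix and the inverse of that matrix are bounded by $N(d,\delta)$. Consequently,
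\begin{equation}\label{gauss}
|D^j\Phi_{t,t'}(y,\zeta)|\le N(d,\delta,j)\,e^{-\kappa(|y|^2+|\zeta|^2)},\qquad\kappa=\kappa(d,\delta)>0 .
\end{equation}
Put $\Gamma(z,z')=0$ for $t\le t'$. For $t>t'$, put
$$
\Gamma(z,z')=e^{-\lambda\tau}\tau^{-2d}\Phi_{t,t'}(y,\zeta),\qquad
y=\frac{x'-x-\tau v}{\tau^{3/2}},\quad\zeta=\frac{v'-v}{\tau^{1/2}} .
$$
Let $G\psi(z)=\int\Gamma(z,z')\psi(z')\,dz'$, that is,
\begin{equation}\label{G}
G\psi(z)=\int_0^\infty e^{-\lambda\tau}\!\int\psi(t-\tau,x+\tau v+\tau^{3/2}y,v+\tau^{1/2}\zeta)\,\Phi_{t,t-\tau}(y,\zeta)\,dyd\zeta\,d\tau .
\end{equation}
Let $G^*$ be the operator with the transposed kernel. The formal adjoint of $\Lambda$ is
$$
\Lambda^*H=\lambda^{1/2}H_0-\dv(H_1,\dots,H_d)+(-\Delta_x)^{1/6}H_{d+1}.
$$
On $\bR^{d+2}$-valued functions, we define
$$
\cT=\Lambda G\Lambda^*,\qquad\cT^*=\Lambda G^*\Lambda^* .
$$
The following proposition contains all the estimates of the model equation that we need.

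\begin{proposition}\label{prop}
There is $N=N(d,\delta)$ for which the following assertions hold.

$(i)$ For every $H\in C_0^\infty$, we have $\|\cT H\|_{L_2}\le N\|H\|_{L_2}$.

$(ii)$ Let $\phi\in C_0^\infty(Q_1)$ and $|\phi|\le1$. If $\int\phi\,dz=0$ or $\lambda\ge1$, then $|\cT^*\phi|\le NW$ outside $Q_2$.
\end{proposition}

We first record the elementary properties of $G$ and $\Gamma$.

\begin{lemma}\label{basic}
$(i)$ The operators $G$, $G^*$, $\Lambda$, $\Lambda^*$ preserve $\cE$, and
$$
(P_0+\lambda)G\psi=\psi,\qquad(P_0^*+\lambda)G^*\psi=\psi,\qquad\psi\in\cE,
$$
where $P_0^*=-Y-\bar a^{ij}D_{v_iv_j}$. Also, $(P_0+\lambda)\Gamma(\cdot,z')=0$ for $t>t'$.

$(ii)$ Let $Jh(z)=h(-t,-x,v)$. Then $\cT^*=J\check\cT J$, where $\check\cT$ corresponds to $\bar a(-t)$.

$(iii)$ Let $\Theta=\Theta_{z_0,r}$. Then $(\cT^*\phi)\circ\Theta=\cT_1^*(\phi\circ\Theta)$, where $\cT_1$ corresponds to $\bar a(t_0+r^2t)$ and $r^2\lambda$.
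\end{lemma}

\begin{proof}
$(i)$ and $(ii)$. For $\Lambda$ and $\Lambda^*$, use \eqref{frac}. To see that $G\cE\subset\cE$, differentiate \eqref{G} in $(x,v)$ and apply the inequality $\jb{y_1+y_2}\le2\jb{y_1}\jb{y_2}$. The extra factors that appear are powers of $\jb{v}$, absorbed by the rapid decay of $\psi$ in $v$, and powers of $\jb{\tau},\jb{y},\jb{\zeta}$, absorbed by $e^{-\lambda\tau}\Phi$.

Let $\widetilde h(t,\xi,\eta)$ be the Fourier transform of $(x,v)\mapsto h(t,x-tv,v)$. Under this transform, $P_0+\lambda$ becomes $\partial_t+\lambda+\bar a(t)[\eta+t\xi]$. The inner integral in \eqref{G} sends the plane wave $e^{i(\xi\cdot x+\eta\cdot v)}$ at time $t'=t-\tau$ to
$$
\exp\Big(-\int_0^\tau\bar a(t'+\sigma)[\eta+\sigma\xi]\,d\sigma\Big)e^{i(\xi\cdot x+(\eta+\tau\xi)\cdot v)} .
$$
Therefore,
\begin{equation}\label{fourier}
\widetilde{G\psi}(t)=\int_{-\infty}^t\exp\Big(-\int_{t'}^t\big(\lambda+\bar a(\sigma)[\eta+\sigma\xi]\big)d\sigma\Big)\widetilde\psi(t')\,dt' .
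\end{equation}
Likewise, the transform of $\Gamma(\cdot,z')$ is the same exponential times a factor independent of $t$. The equations for $G\psi$ and $\Gamma$ follow. In particular, $\partial_tG\psi\in\cE$.

Let $\check G$ correspond to $\bar a(-t)$. Since $YJ=-JY$, the operator $G^\dagger=J\check GJ$ preserves $\cE$ and satisfies $(P_0^*+\lambda)G^\dagger\varphi=\varphi$. Integration by parts gives
$$
\int\varphi\,G\psi=\int G\psi\,(P_0^*+\lambda)G^\dagger\varphi=\int\psi\,G^\dagger\varphi,\qquad\varphi,\psi\in\cE .
$$
Thus $G^*=G^\dagger$. It remains to note that $J$ commutes with $\Lambda$ and $\Lambda^*$.

$(iii)$ Replacing $(z,z')$ by $(\Theta z,\Theta z')$ multiplies $\tau$ by $r^2$ and leaves $y,\zeta$ unchanged. So the change of variables produces the factor $r^2$ from $G^*$, and the factor $r^{-1}$ from each of $\Lambda$ and $\Lambda^*$.
\end{proof}

\begin{lemma}\label{kernel}
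For $t>t'$, let $k(z,z')=\Lambda_{z'}\Lambda_z\Gamma(z,z')$, a square matrix of size $d+2$. Then, with $N=N(d,\delta)$,
\begin{align}
|k|&\le N\tau^{-2d-1}\jb{y}^{-d-1/3}e^{-\kappa|\zeta|^2},\label{k1}\\
\lambda^{1/2}|k|+|D_{t,x,v}k|&\le N\tau^{-2d-3/2}\jb{y}^{-d-1/3}e^{-\kappa|\zeta|^2}\quad\text{if }\tau\ge1,\ |v|\le1 .\label{k2}
\end{align}
Here $k$ is locally Lipschitz in $t$, and the bound for $\partial_tk$ holds for a.e.\ $t$.
\end{lemma}

\begin{proof}
On functions of $(y,\zeta)$, we have
\begin{gather*}
D_x=-\tau^{-3/2}D_y,\qquad D_v=-\tau^{-1/2}(D_y+D_\zeta),\qquad D_{v'}=\tau^{-1/2}D_\zeta,\\
(-\Delta_x)^{1/6}=(-\Delta_{x'})^{1/6}=\tau^{-1/2}(-\Delta_y)^{1/6}.
\end{gather*}
Also, $\lambda^{j/2}e^{-\lambda\tau}\le N(j)\tau^{-j/2}$. Assign order $3$ to $D_x$, and order $1$ to $\lambda^{1/2}$ and to each of the other four operators. By \eqref{gauss} and \eqref{frac}, any product of these operators of total order $m$, applied to $\Gamma$, is bounded by
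$$
N\tau^{-2d-m/2}\jb{y}^{-d-1/3}e^{-\kappa|\zeta|^2}.
$$
The case $m=2$ is \eqref{k1}. In \eqref{k2}, write $\partial_t\Gamma=(v\cdot D_x+\bar a^{ij}D_{v_iv_j}-\lambda)\Gamma$. Every resulting term then has order at least $3$ and, for $|v|\le1$, a bounded coefficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
$(i)$ Fix $(\xi,\eta)$. After the transform $h\mapsto\widetilde h$, the operator $\Lambda$ is multiplication by a vector of length $\mu(t)$, where
$$
\mu^2(t)=\lambda+|\eta+t\xi|^2+|\xi|^{2/3}.
$$
Let $I=\int_{t'}^t|\eta+\sigma\xi|^2d\sigma$. Then $\tau|\xi|^{2/3}\le1+\tau^3|\xi|^2\le1+12I$, and hence $\int_{t'}^t\mu^2\le\lambda\tau+13I+1$. With $\beta=\delta/13$, formula \eqref{fourier} yields
$$
|\widetilde{\cT H}(t)|\le e\int_{-\infty}^t\mu(t)\mu(t')E(t,t')|\widetilde H(t')|\,dt',\qquad E(t,t')=e^{-\beta\int_{t'}^t\mu^2}.
$$
Both $\int_{-\infty}^t\mu^2(t')E\,dt'$ and $\int_{t'}^\infty\mu^2(t)E\,dt$ equal $1/\beta$. By the Cauchy-Schwarz inequality and Fubini's theorem,
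$$
\int|\widetilde{\cT H}|^2dt\le(e/\beta)^2\int|\widetilde H|^2dt .
$$
Integrate in $(\xi,\eta)$ and apply Plancherel's theorem.

$(ii)$ For each fixed $t>t'$, we may move $\Lambda^*$ from $\phi$ to $\Gamma$. Thus
$$
\cT^*\phi(z')=\int_{t'}^\infty\Big(\int k(z,z')\phi(z)\,dxdv\Big)dt .
$$
This vanishes for $t'\ge1$. Below, $z\in Q_1$ and $z'\notin Q_2$.

\textit{Case 1: $t'\le-4$.} Here $\tau\ge3$, $\jb{t'}\le N\tau$, $\jb{x'}\le N\tau^{3/2}\jb{y}$, and $\jb{v'}\le N\tau^{1/2}\jb{\zeta}$. So the right-hand side of \eqref{k2} is at most
$$
N\tau^{-2d-3/2}\,\tau^{2(d+1/6)}\jb{x'}^{-d-1/6}\jb{v'}^{-d-1/6}\le NW(z').
$$
If $\lambda\ge1$, this bounds $|k(z,z')|$. If $\int\phi=0$, we replace $k(z,z')$ by $k(z,z')-k(0,z')$, which has the same bound because $Q_1$ is convex.

In the remaining cases, $-4<t'<1$. Then $\tau<5$, and $e^{-\kappa|\zeta|^2/2}\le N\jb{v'}^{-d-1/6}$.

\textit{Case 2: $|x'|\ge8$.} Since $|x+\tau v|\le6$, we have $|y|\ge|x'|\tau^{-3/2}/4$. By \eqref{k1},
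$$
|k(z,z')|\le N\tau^{-(d+1)/2}e^{-\kappa|\zeta|^2/2}\,W(z').
$$
Integration over $|x|<1$ and $|v|<1$ gives at most $N\tau^{-1/2}W(z')$, which is integrable over $0<\tau<5$.

\textit{Case 3: $|x'|<8$ and $|v'|\ge2$.} Now $|\zeta|\ge\tau^{-1/2}$, so $\tau^{-2d-1}e^{-\kappa|\zeta|^2/2}\le N$. By \eqref{k1}, $|k(z,z')|\le NW(z')$.
\end{proof}

\section{Mixed-norm estimate for the model equation}\label{s3}

We now solve
\begin{equation}\label{model}
P_0u+\lambda u=\dv\vec f+g
\end{equation}
directly in $X$. From here on, $\ell=\lambda^{-1/2}$.

\begin{theorem}\label{thmmodel}
$(i)$ Let $T\in(-\infty,\infty]$. If $u\in X(\bR^{1+2d}_T)$ and $P_0u+\lambda u=0$ in $\bR^{1+2d}_T$, then $u=0$.

$(ii)$ Let $\vec f,g\in X$, and put $H=(\lambda^{-1/2}g,-\vec f,0)$. Then \eqref{model} has a unique solution $u\in\bS_X$, and $\|\Lambda u\|_X\le N(\delta,X)\|H\|_X$. Moreover, for every $s\in(1,\infty)$,
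\begin{equation}\label{osc}
\Omega^\ell_r(\Lambda u)(z_0)\le N(d,\delta,s)\big(\cW_r|H|^s(z_0)\big)^{1/s},\qquad z_0\in\bR^{1+2d},\quad0<r\le\ell .
\end{equation}
\end{theorem}

We call $s\in(1,\infty)$ \emph{good} if $\|\cT H\|_{L_s}\le N(d,\delta,s)\|H\|_{L_s}$ for all $H\in C_0^\infty$, all $\bar a$, and all $\lambda$. By duality, this is equivalent to the same bound for $\cT^*$ in $L_{s'}$. So, by Lemma \ref{basic}$(ii)$, $s$ is good if and only if $s'$ is good.

\begin{lemma}\label{lemosc}
Let $s$ be good, and let $U,H\in X$ satisfy
\begin{equation}\label{dual}
\int U\cdot\phi\,dz=\int H\cdot\cT^*\phi\,dz\qquad\text{for all }\phi\in C_0^\infty .
\end{equation}
Then $\Omega^\ell_rU\le N(d,\delta,s)(\cW_r|H|^s)^{1/s}$ everywhere, for all $r\in(0,\ell]$.
\end{lemma}

\begin{proof}
The argument uses only the local integrability of $U$ and the identity \eqref{dual}. By Lemma \ref{basic}$(iii)$, we may therefore take $r=1$ and evaluate at $z_0=0$. The case $r=\ell$ becomes $\lambda=1$.

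Let $\phi$ be as in Proposition \ref{prop}$(ii)$. Splitting the right-hand side of \eqref{dual} into the integrals over $Q_2$ and its complement, we get
$$
\Big|\int U\cdot\phi\Big|\le\|H\|_{L_s(Q_2)}\|\cT^*\phi\|_{L_{s'}}+N\int|H|W\le N\big(\cW_1|H|^s(0)\big)^{1/s}.
$$
If $\lambda=1$, the supremum over $\phi$ bounds $(|U|)_{Q_1}$.

Otherwise, fix a scalar function $\chi\in C_0^\infty(Q_1)$ with $\int\chi=1$. For arbitrary $\phi\in C_0^\infty(Q_1)$ with $|\phi|\le1$, apply the inequality to a fixed multiple of $\phi-\chi\int\phi$. Taking the supremum, we bound $(|U-\int U\chi|)_{Q_1}$. This quantity is at least half of $(|U-(U)_{Q_1}|)_{Q_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmodel}]
$(i)$ Let $\psi\in C_0^\infty(\bR^{1+2d}_T)$ and $\varphi=G^*\psi$. Then $\varphi,\partial_t\varphi\in\cE$, and $\varphi$ vanishes at all times later than the support of $\psi$. Take $\chi\in C_0^\infty$ equal to $1$ near the origin. The function $\chi(z/n)\varphi(z)$ is an admissible test function, as one sees by mollifying it in $t$. Since the majorants defining $\cE$ lie in $X'$, dominated convergence gives
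$$
0=\lim_{n\to\infty}\int u\,(P_0^*+\lambda)\big(\chi(\cdot/n)\varphi\big)=\int u\psi .
$$
Hence $u=0$.

$(ii)$ \textit{Step 1: every exponent is good.} Let $H\in C_0^\infty$. Then $U=\cT H$ belongs to $\cE\subset X$ and satisfies \eqref{dual}. By Lemmas \ref{maxsharp}$(ii)$ and \ref{lemosc}, for every good $s$,
\begin{equation}\label{boot}
\|\cT H\|_X\le N\|(\cT H)^\#_\ell\|_X\le N\|\cM_sH\|_X .
\end{equation}
The exponent $2$ is good by Proposition \ref{prop}$(i)$. Take $s=2$ and $X=L_p$ with $p>2$. Lemma \ref{maxsharp}$(i)$ in $L_{p/2}$ gives $\|\cM_2H\|_{L_p}\le N\|H\|_{L_p}$. So every $p>2$ is good, and then so is every $p\in(1,2)$.

\textit{Step 2: solvability in $X$.} For general $X$, use \eqref{boot} with the exponent $s=s(X)$ from Lemma \ref{maxsharp}$(i)$. As $\cM_s\le\cM_{s^2}$, we obtain $\|\cT H\|_X\le N\|H\|_X$ for $H\in C_0^\infty$.

Now let $H$ be as in the theorem, so that $\Lambda^*H=\dv\vec f+g$. Choose $H_n\in C_0^\infty$ with last component zero and $H_n\to H$ in $X$. The functions $u_n=G\Lambda^*H_n$ solve $(P_0+\lambda)u_n=\Lambda^*H_n$, and $\Lambda u_n=\cT H_n$ is a Cauchy sequence in $X$. Let $u$ and $U$ be the limits of $u_n$ and $\Lambda u_n$.

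For $\phi\in C_0^\infty$, both $\Lambda^*\phi$ and $\cT^*\phi$ belong to $\cE\subset X'$. Passing to the limit, we find that $U=\Lambda u$, that $\|U\|_X\le N\|H\|_X$, and that \eqref{model} and \eqref{dual} hold. The equation shows that $u\in\bS_X$. Uniqueness follows from $(i)$, and \eqref{osc} follows from Lemma \ref{lemosc} and Step 1.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

If $u\in\bS_X$ solves \eqref{eq}, then for any $\bar a(t)$ it solves \eqref{model} with the data
\begin{equation}\label{data}
\vec f_{\bar a}=\vec f+(a-\bar a)D_vu-\overline bu,\qquad g_1=g-b\cdot D_vu-cu,
\end{equation}
both of which belong to $X$. The same holds on $\bR^{1+2d}_T$.

\subsection{Proof of assertion \texorpdfstring{$(i)$}{(i)}}
\textit{Case $T=\infty$.} Let $\lambda\ge1$, $U=\Lambda u$, and $F=|\vec f|+\lambda^{-1/2}|g|$. Theorem \ref{thmmodel} with $\bar a^{ij}=\delta_{ij}$ shows that $U\in X$. Let $s=s(X)$ be the exponent from Lemma \ref{maxsharp}$(i)$. Let $\nu\ge1$, to be chosen below, and assume that $\nu\ell\le R_0$.

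Fix $z_0$ and $r\le\ell$, and set
$$
\bar a(t)=(a(t,\cdot))_{D_{\nu r}(z_0,t)},\qquad t\in\bR .
$$
This matrix satisfies Assumption \ref{A1}. The sets $D_{\nu r}(z_0,t)$ do not change when $z_0$ is moved along its characteristic. So Assumption \ref{A2} applies to both halves of $Q_{\nu r}(z_0)$ and gives $(|a-\bar a|)_{Q_{\nu r}(z_0)}\le\gamma_0$. The density $W$ is bounded, and its mass outside $Q_\nu$ is at most $N\nu^{-1/6}$. Therefore,
$$
\cW_r|a-\bar a|(z_0)\le N(d,\delta)\,\varepsilon,\qquad\varepsilon:=\nu^{4d+2}\gamma_0+\nu^{-1/6}.
$$
By H\"older's inequality and the boundedness of $a$, at the point $z_0$ we have
$$
\big(\cW_r(|a-\bar a|^s|U|^s)\big)^{1/s}\le\big(\cW_r|a-\bar a|^{ss'}\big)^{1/(ss')}\big(\cW_r|U|^{s^2}\big)^{1/s^2}\le N\varepsilon^{1/(ss')}\cM_{s^2}U .
$$
The data \eqref{data} satisfy
$$
|\vec f_{\bar a}|+\lambda^{-1/2}|g_1|\le F+|a-\bar a|\,|U|+3L\lambda^{-1/2}|U| .
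$$
Hence \eqref{osc} gives
$$
\Omega^\ell_rU(z_0)\le N\cM_{s^2}F(z_0)+N\big(\varepsilon^{1/(ss')}+L\lambda^{-1/2}\big)\cM_{s^2}U(z_0).
$$
Neither side involves $\bar a$. We take the supremum over $r\le\ell$ and apply Lemma \ref{maxsharp} to get
$$
\|U\|_X\le N_1\|F\|_X+N_1\big(\varepsilon^{1/(ss')}+L\lambda^{-1/2}\big)\|U\|_X,\qquad N_1=N_1(\delta,X).
$$
Choose $\nu$ and then $\gamma_0$, both depending only on $\delta$ and $X$, so that $N_1\varepsilon^{1/(ss')}\le1/4$. Put
$$
\lambda_0=\max\{2,\ \nu^2R_0^{-2},\ 16N_1^2L^2\}.
$$
For $\lambda\ge\lambda_0$, we obtain $\|U\|_X\le2N_1\|F\|_X$, which implies \eqref{est}.

\textit{Case $T<\infty$.} Take $\bar a^{ij}=\delta_{ij}$. By Theorem \ref{thmmodel}$(ii)$, there is $\widehat u\in\bS_X$ solving \eqref{model} with the data \eqref{data}, extended by zero to $t\ge T$. By Theorem \ref{thmmodel}$(i)$, $\widehat u=u$ for $t<T$. Thus $\widehat u$ solves \eqref{eq} in the whole space, once $a$ is redefined as the identity matrix and $b,\overline b,c,\vec f,g$ as zero for $t\ge T$. The new coefficients satisfy Assumptions \ref{A1}--\ref{A3} with the same constants. The previous case applied to $\widehat u$ gives \eqref{est}. \qed

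\subsection{Proof of assertions \texorpdfstring{$(ii)$ and $(iii)$}{(ii) and (iii)}}
$(ii)$ Uniqueness follows from $(i)$. For existence, we may assume that $T=\infty$, since otherwise we extend the data by zero and restrict the solution. For $\theta\in[0,1]$, let
$$
\cL_\theta=\theta\cL+(1-\theta)(Y-\Delta_v).
$$
The coefficients of $\cL_\theta$ satisfy Assumptions \ref{A1}--\ref{A3} with the same constants. The operators $\cL_\theta+\lambda:\bS_X\to\bH^{-1}_X$ are bounded. By $(i)$ and the equation,
$$
\|u\|_{\bS_X}\le C\|(\cL_\theta+\lambda)u\|_{\bH^{-1}_X}
$$
with $C$ independent of $\theta$. The operator $\cL_0+\lambda$ is onto by Theorem \ref{thmmodel}. By the method of continuity, so is $\cL+\lambda$.

$(iii)$ Extend $\vec f$ and $g$ by zero to $t\le S$, and let $\rho(t)=e^{-\lambda_0(t-S)}$. Let $u_1\in\bS_X(\bR^{1+2d}_T)$ solve \eqref{eq} with $\lambda=\lambda_0$ and the data $\rho\vec f,\rho g$. Assertion $(i)$ on $\bR^{1+2d}_S$ shows that $u_1=0$ for $t<S$. So $u=u_1/\rho$ solves \eqref{cauchy}, and \eqref{est} gives the required bound.

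For uniqueness, let $u$ solve \eqref{cauchy} with zero data, and extend it by zero. Then $\cL u$ belongs to $\bH^{-1}_X(\bR^{1+2d}_T)$ and vanishes for $t\ne S$. Multiplying test functions by cutoffs in $t$ that vanish near $S$ and tend to $1$ boundedly, we see that $\cL u=0$ in $\bR^{1+2d}_T$. Hence $\rho u\in\bS_X(\bR^{1+2d}_T)$ solves $(\cL+\lambda_0)(\rho u)=0$, and $u=0$ by $(i)$. \qed

\appendix
\section{Maximal and sharp functions}\label{app}

Let $A_p^*(\bR^n)$ be the class defined like $A_p(\bR^n)$, with rectangles parallel to the axes in place of balls. We use the following classical results, in which $p,r\in(1,\infty)$.

\begin{enumerate}
\item[(W1)] (Muckenhoupt; see \cite[Section 7.1]{Gr}.) If $[\omega]_{A_p}\le K$, then the Hardy-Littlewood maximal operator has norm at most $N(n,p,K)$ on $L_p(\bR^n,\omega)$.
\item[(W2)] (See \cite[Section 7.2]{Gr}.) If $[\omega]_{A_p}\le K$, then $[\omega]_{A_{p_1}}\le K_1$ for some $p_1\in(1,p)$ and $K_1$ that depend only on $n,p,K$.
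\item[(W3)] (Rubio de Francia; see \cite[Theorem 3.9]{CMP} for the basis of rectangles.) Let $F_1,F_2\ge0$ be measurable, and suppose that
$$
\|F_1\|_{L_p(\omega)}\le\Psi([\omega]_{A_p^*})\|F_2\|_{L_p(\omega)}\quad\text{for all }\omega\in A_p^*(\bR^n),
$$
with $\Psi$ nondecreasing. Then the same statement holds with $r$ in place of $p$, and with a nondecreasing function determined by $n,p,r,\Psi$ in place of $\Psi$.
\end{enumerate}

\begin{lemma}\label{maxsharp}
$(i)$ We have $\|\cM_1h\|_X\le N(X)\|h\|_X$. Moreover, there is $s=s(X)>1$ such that $\|\cM_{s^2}h\|_X\le N(X)\|h\|_X$.

$(ii)$ If $U\in X$ and $\ell>0$, then $\|U\|_X\le N(X)\|U^\#_\ell\|_X$.
\end{lemma}

\begin{proof}
\textit{Step 1: reduction to unmixed norms.} Consider the weights
\begin{align*}
\omega&=\omega_1(t,v),&&\omega_1\in A_p^*(\bR^{1+d}),&&\text{in case (a)},\\
\omega&=|x|^\alpha\omega_1(v),&&\omega_1\in A_p^*(\bR^d),&&\text{in case (b)}.
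\end{align*}
Suppose that $\|F_1\|_{L_p(\omega)}\le\Psi([\omega_1]_{A_p^*})\|F_2\|_{L_p(\omega)}$ for all such $\omega$. We claim that $\|F_1\|_X\le N(X,\Psi)\|F_2\|_X$.

Take the innermost $L_p$ norm of $F_1$ and $F_2$ from Definition \ref{defX}. By (W3), the resulting pair satisfies the weighted inequality with exponent $r_1$. Apply it to $w_1(v_1)\omega_2$, where $\omega_2$ is any $A^*_{r_1}$ weight in the remaining variables; the constant of this product is at most $K[\omega_2]_{A^*_{r_1}}$. Integrating in $v_1$ gives a pair in one variable fewer, to which (W3) applies again. Repeating this for each remaining variable proves the claim.

\textit{Step 2: proof of $(i)$.} Let $M_x$ and $M_v$ be the Hardy-Littlewood operators in $x$ and $v$, and let
$$
M_Yh(z)=\sup_{R>0}\fint_{-R}^R|h(t+\sigma,x-\sigma v,v)|\,d\sigma .
$$
Each factor of $W$ is integrable and radially decreasing. Integrating in the definition of $\cW_r$ first in $v$, then in $x$, and then in $t$, we get
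$$
\cM_1h\le N(d)\,M_YM_xM_vh .
$$
The map $(t,x,v)\mapsto(t,x-tv,v)$ preserves Lebesgue measure. So, by (W1) and Fubini's theorem, all three operators are bounded on $L_p(\omega)$ provided that $\omega$ is uniformly $A_p$ in $x$, in $v$, and along almost every characteristic.

For the factor $\omega_1$, this follows by Lebesgue differentiation from the definition of $A_p^*$. In case (b), we must also consider $|x|^\alpha$. It belongs to $A_p(\bR^d)$, since $-d<\alpha<d(p-1)$. Along a characteristic, let $I$ be an interval and let $m=\max_{\sigma\in I}|x-\sigma v|$. Then
$$
\fint_I|x-\sigma v|^\beta\,d\sigma\le N(\beta)m^\beta,\qquad\beta>-1 .
$$
This is clear for $\beta\ge0$. For $\beta<0$, project onto the direction in which the maximum is attained. The average is then at most that of $|\sigma|^\beta$ over a subinterval of $[-m,m]$ with endpoint $m$, which is at most $N(\beta)m^\beta$. The choices $\beta=\alpha$ and $\beta=-\alpha/(p-1)$ give the $A_p$ condition.

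Thus $\cM_1$ is bounded on $L_p(\omega)$, and on $X$ by Step 1. By (W2), if $s>1$ is close enough to $1$, then dividing all the exponents of $X$ by $s^2$ and keeping the weights gives another space as in Definition \ref{defX}. The bound for $\cM_1$ in that space, applied to $|h|^{s^2}$, is the bound for $\cM_{s^2}$ in $X$.

\textit{Step 3: proof of $(ii)$.} For $\mu>0$ and $\varepsilon\in(0,1/4]$, consider the thin band
$$
E_\mu=\big\{z:\big||U(z)|-\mu\big|\le2\varepsilon\mu\big\}.
$$
As $r\to0$, the averages $(U)_{Q_r(z)}=\fint_{Q_1}U(\Theta_{z,r}(z'))\,dz'$ converge to $U$ in $L_{1,\mathrm{loc}}$. Indeed, the maps $z\mapsto\Theta_{z,r}(z')$ preserve measure and tend locally uniformly to the identity. Hence the averages converge almost everywhere along some sequence $r_n\to0$.

Let $z$ be a point of convergence with $|U(z)|>\mu$ and $U^\#_\ell(z)\le\varepsilon\mu$. The continuous function $r\mapsto|(U)_{Q_r(z)}|$ exceeds $\mu$ for some small $r$, and it is at most $\varepsilon\mu$ at $r=\ell$. So it equals $\mu$ for some $r<\ell$. For the corresponding cylinder $Q=Q_r(z)$,
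$$
\fint_Q\big||U|-\mu\big|\le\fint_Q|U-(U)_Q|\le\varepsilon\mu .
$$
By Chebyshev's inequality, at least half of $Q$ lies in $E_\mu$. Therefore $\cM_11_{E_\mu}(z)\ge1/N(d)$.

For $\omega$ as in Step 1, the $L_p(\omega)$ bound from Step 2 now gives
$$
\omega(|U|>\mu)\le\omega(U^\#_\ell>\varepsilon\mu)+N\omega(E_\mu),
$$
where $N$ is independent of $\varepsilon$, $\mu$, and $\ell$. Multiply by $p\mu^{p-1}$ and integrate over $\mu>0$. A point $z$ belongs to $E_\mu$ only when $|U(z)|/(1+2\varepsilon)\le\mu\le|U(z)|/(1-2\varepsilon)$. Hence
$$
\|U\|_{L_p(\omega)}^p\le\varepsilon^{-p}\|U^\#_\ell\|_{L_p(\omega)}^p+N\varepsilon\|U\|_{L_p(\omega)}^p\le N\big\|\varepsilon^{-1}U^\#_\ell+\varepsilon^{1/p}|U|\big\|^p_{L_p(\omega)} .
$$
By Step 1,
$$
\|U\|_X\le N(X)\big(\varepsilon^{-1}\|U^\#_\ell\|_X+\varepsilon^{1/p}\|U\|_X\big).
$$
Since $\|U\|_X<\infty$, a small $\varepsilon=\varepsilon(X)$ allows us to absorb the last term.
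\end{proof}

\end{document}
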